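\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tp}{\operatorname{top}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\numberwithin{equation}{section}

\title{A Short Proof that Trek-Matrix Minors\\ Generate the Moment Ideal of a Polytree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Am\'endola, Drton, Grosdos, Homs and Robeva proved that the relations among the second and third moments of a linear non-Gaussian model on a polytree are generated by variables and by the $2$-minors of trek-matrices. We give a short, self-contained proof of their theorem. Two monomials with the same image under the parametrization are compared edge by edge. At the first edge where they disagree, a single exchange of path tails, made in one monomial or in the other, brings them closer. The argument makes no distinction between covariances and third moments. It applies to cumulants of every order, and it also gives generators when an arbitrary set of variables is hidden.
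\end{abstract}

\section{Introduction}

When the noise in a linear causal model is not Gaussian, the directions of the causal effects can be recovered from the joint distribution \cite{shimizu}. Polynomial relations among higher moments are one way to do so \cite{tmd,wang}. For polytrees, that is, directed graphs whose underlying undirected graph is a tree, the relations of low order are completely known. Sullivant \cite[Theorem~5.8]{sullivant} showed that the relations among covariances are generated by variables and quadratic binomials. Am\'endola, Drton, Grosdos, Homs and Robeva \cite[Theorem~4.10]{adghr} showed that the relations among covariances and third moments are generated by variables and by the $2$-minors of explicit two-row matrices, the \emph{trek-matrices}.

Our aim is a simpler proof of the second theorem. The only earlier proof we know is the one in \cite{adghr}. It quotes Sullivant's theorem for the covariances, and it uses a separate proposition to express quadratic binomials through minors. It then reduces binomials of higher degree by a case analysis on sorted tableaux, in which several cases need an auxiliary third row and two consecutive moves. We replace all three parts by one exchange argument, Lemma~\ref{lem:main}, and assume no result from either paper.

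We first fix the model. Throughout, $G=(V,E)$ is a polytree, and
\[
X_i=\sum_{j\to i\in E}\lambda_{ji}X_j+\varepsilon_i,\qquad i\in V,
\]
with independent centered errors $\varepsilon_i$. Every vertex counts as its own ancestor. If $u$ is an ancestor of $i$, let $\lambda^{u\to i}$ be the product of the coefficients along the unique directed path from $u$ to $i$. Otherwise let $\lambda^{u\to i}=0$. Then $X_i=\sum_u\lambda^{u\to i}\varepsilon_u$.

Fix an integer $d\ge 2$. For a multiset $I$ of vertices with $2\le |I|\le d$, let $x_I$ be the joint cumulant of $(X_i)_{i\in I}$, and let $\omega_u^{(k)}$ be the $k$th cumulant of $\varepsilon_u$. Multilinearity and independence give
\begin{equation}\label{eq:model}
x_I=\sum_{u\in V}\omega_u^{(|I|)}\prod_{i\in I}\lambda^{u\to i}.
\end{equation}
The cumulants of orders two and three are the moments $s_{ij}=\EE[X_iX_j]$ and $t_{ijk}=\EE[X_iX_jX_k]$. The setting of \cite{adghr} is therefore $d=3$, and the reader may keep to this case.

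\begin{example}\label{ex:fork}
For the polytree $2\leftarrow 1\to 3$ we have
\[
s_{12}=\omega_1^{(2)}\lambda_{12},\quad
s_{13}=\omega_1^{(2)}\lambda_{13},\quad
t_{223}=\omega_1^{(3)}\lambda_{12}^2\lambda_{13},\quad
t_{233}=\omega_1^{(3)}\lambda_{12}\lambda_{13}^2 .
\]
Hence $s_{12}t_{233}=s_{13}t_{223}$, a relation in which two factors trade an index. Not every trade gives a relation. For instance, $s_{12}t_{223}$ and $s_{13}t_{222}$ differ in general, because $t_{222}$ involves $\omega_2^{(3)}$. The difficulty of the theorem lies in avoiding trades of this second kind.
\end{example}

\begin{definition}
The \emph{model} $\mathcal M^{\le d}(G)$ is the set of points $(x_I)$ given by \eqref{eq:model} for real parameters $\lambda,\omega$ with $\omega_u^{(2)}>0$ for all $u$. Its vanishing ideal in the polynomial ring $\CC[x_I:2\le|I|\le d]$ is denoted by $\mathcal I^{\le d}(G)$.
\end{definition}

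The strategy of removing disagreements between two monomials by quadratic moves comes from \cite{sullivant,adghr}, and so does the move itself, a swap of the tails of two paths. What we change is the measure of disagreement. Instead of trying to make one pair of factors equal, we make all pairs of factors agree on one edge at a time, and we allow either monomial to move. The resulting step is akin to the interchange arguments for matrices with fixed margins \cite{ryser,ry}; see Remark~\ref{rem:tables}.

Sections~\ref{sec:param} and~\ref{sec:matrices} recall the monomial parametrization and the trek-matrices. The statements there are known, at least for $d=3$, and we include short proofs. Section~\ref{sec:gens} proves the main result (Theorem~\ref{thm:main}). Section~\ref{sec:latent} deduces its analogue for hidden variables (Corollary~\ref{cor:latent}).

\section{Parametrization by Simple Treks}\label{sec:param}

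We use the multi-treks of Robeva and Seby \cite{rs}, with the order of the paths ignored.

\begin{definition}
A \emph{trek} $\tau$ is a multiset of at least two directed paths that start at the same vertex, its \emph{top}. Paths without edges are allowed. The last vertices of the paths form the multiset of \emph{endpoints}. The trek is \emph{simple} if there is no edge with which all of its paths begin. For $e\in E$, we write $n_e(\tau)$ for the number of paths of $\tau$ that use $e$.
\end{definition}

In a tree, two paths from the same vertex never meet again once they have parted. So a trek is simple exactly when its top is the only vertex on all of its paths, which is the definition in \cite{adghr}.

\begin{lemma}\label{lem:top}
If the vertices in $I$ have a common ancestor, then there is exactly one simple trek $\tau_I$ with endpoints $I$. Every common ancestor of $I$ is an ancestor of the top of $\tau_I$.
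\end{lemma}

\begin{proof}
Take the paths from a common ancestor $u$ to the elements of $I$, and delete their longest common initial segment. What remains is a simple trek whose top has $u$ as an ancestor. It therefore suffices to prove uniqueness.

Let $H$ be the smallest subtree of $G$ containing $I$. The top $v$ of a simple trek with endpoints $I$ lies in $H$, since otherwise all paths from $v$ to $H$ would begin with the same edge. The union of the paths is then a subtree of $H$ containing $I$, so it equals $H$. Thus $v$ is the only source of $H$. This determines $v$, and with it the paths.
\end{proof}

We write $\tp(I)$ for the top of $\tau_I$. Define a ring homomorphism $\phi_G$ from $\CC[x_I]$ to the polynomial ring in indeterminates $a_v^{(k)}$ and $\lambda_e$ by
\[
\phi_G(x_I)=a^{(|I|)}_{\tp(I)}\prod_{i\in I}\lambda^{\tp(I)\to i}
=a^{(|I|)}_{\tp(I)}\prod_{e\in E}\lambda_e^{\,n_e(\tau_I)}
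\]
if $I$ has a common ancestor, and by $\phi_G(x_I)=0$ otherwise. The next statement is the simple trek rule of \cite{sullivant,adghr}, which appears for all orders in \cite{tmd}.

\begin{proposition}\label{prop:param}
We have $\mathcal I^{\le d}(G)=\ker\phi_G$.
\end{proposition}

\begin{proof}
Only common ancestors $u$ of $I$ contribute to \eqref{eq:model}. By Lemma~\ref{lem:top}, these are the ancestors of $v=\tp(I)$, and for them $\lambda^{u\to i}=\lambda^{u\to v}\lambda^{v\to i}$ for all $i\in I$. So \eqref{eq:model} reads $x_I=\phi_G(x_I)$ after the substitution
\begin{equation}\label{eq:a}
a_v^{(k)}=\sum_{u\in V}\omega_u^{(k)}(\lambda^{u\to v})^k .
\end{equation}
For each $\lambda$ this substitution is unitriangular in a topological order of $V$. Hence $(a,\lambda)$ ranges over a nonempty open subset of real space as $(\omega,\lambda)$ ranges over the parameters of the model. A polynomial $f$ thus vanishes on the model if and only if $\phi_G(f)=0$.
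\end{proof}

\section{Trek-Matrices}\label{sec:matrices}

We write $iK$ for the multiset obtained from $K$ by adding one copy of $i$. For $d=3$, the following matrices are those of \cite[Definition~3.2]{adghr}.

\begin{definition}
Let $i$ and $j$ have a common ancestor. The \emph{trek-matrix} $A_{i,j}$ has one column $(x_{iK},x_{jK})^T$ for each multiset $K$ with $1\le|K|\le d-1$ such that $\tp(iK)$ and $\tp(jK)$ exist and are equal. The \emph{linear generators} are the variables $x_I$ for which $I$ has no common ancestor. Let $J_G$ be the ideal generated by the linear generators and the $2$-minors of all trek-matrices.
\end{definition}

\begin{example}
For $2\leftarrow1\to3$ and $d=3$,
\[
A_{2,3}=\begin{pmatrix}
s_{12}&t_{112}&t_{122}&t_{123}&t_{223}\\
s_{13}&t_{113}&t_{123}&t_{133}&t_{233}
\end{pmatrix}.
\]
The first and last columns give the relation of Example~\ref{ex:fork}.
\end{example}

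\begin{lemma}\label{lem:easy}
We have $J_G\subseteq\ker\phi_G$.
\end{lemma}

\begin{proof}
The linear generators map to zero. Let $K$ index a column of $A_{i,j}$, and put $u=\tp(iK)=\tp(jK)$ and $c=\tp(ij)$. By Lemma~\ref{lem:top}, $u$ is an ancestor of $c$. So $\phi_G$ maps the column to a multiple of $(\lambda^{c\to i},\lambda^{c\to j})^T$. This vector does not depend on $K$, so all $2$-minors map to zero.
\end{proof}

The set-theoretic description in \cite[Theorem~3.5]{adghr} also has a brief proof in this notation. It is not needed in the later sections.

\begin{proposition}
A real point $(x_I)$ lies in $\mathcal M^{\le d}(G)$ if and only if $S=(s_{ij})$ is positive definite and the linear generators and the $2$-minors of the matrices $A_{i,j}$ with $i\to j\in E$ vanish at it.
\end{proposition}

\begin{proof}
In order two, \eqref{eq:model} says that $S=B^T\operatorname{diag}(\omega^{(2)})B$ for the invertible matrix $B=(\lambda^{u\to i})_{u,i}$. Together with Lemma~\ref{lem:easy}, this gives necessity.

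Conversely, set $\lambda_{ij}=s_{ij}/s_{ii}$ for $i\to j\in E$. Since $(s_{ii},s_{ij})^T$ is a column of $A_{i,j}$, every column satisfies $x_{jK}=\lambda_{ij}x_{iK}$. Deleting the last edge of one path of a simple trek leaves a simple trek with the same top. Deleting edges one by one, we get $x_I=x_{v\cdots v}\prod_{i\in I}\lambda^{v\to i}$ whenever $v=\tp(I)$ exists. Set $a_v^{(k)}=x_{v\cdots v}$, with $k$ indices, and solve \eqref{eq:a} for $\omega$. Then \eqref{eq:model} holds, and $\omega^{(2)}>0$ because $S$ is positive definite.
\end{proof}

\section{Generators of the Vanishing Ideal}\label{sec:gens}

We encode monomials as lists of simple treks, so that minors become operations on paths.

\begin{definition}
A \emph{system} is a sequence $\sigma=(\sigma_1,\dots,\sigma_N)$ of simple treks, each with at most $d$ paths. Its monomial is $x^\sigma=x_{I_1}\cdots x_{I_N}$, where $I_r$ is the multiset of endpoints of $\sigma_r$.

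An \emph{exchange at $v$} takes two paths that contain the vertex $v$ and belong to different treks of the system, and swaps their portions from $v$ onward. It is \emph{admissible} if the two new treks are simple.

Two systems $\sigma,\tau$ of the same length are \emph{matched} if $\sigma_r$ and $\tau_r$ have the same top and the same number of paths for every $r$, and $\sum_r n_e(\sigma_r)=\sum_r n_e(\tau_r)$ for every edge $e$.
\end{definition}

An exchange preserves the top and the number of paths of each trek, as well as the total use of each edge. So matched systems remain matched after an admissible exchange in either one.

\begin{lemma}\label{lem:minor}
If an admissible exchange turns $\sigma$ into $\sigma'$, then $x^\sigma-x^{\sigma'}\in J_G$.
\end{lemma}

\begin{proof}
Let the two paths end at $i$ and $j$, and let their treks have endpoints $iK$ and $jL$. The new treks have endpoints $jK$ and $iL$. They are simple and have the old tops, so $\tp(iK)=\tp(jK)$ and $\tp(iL)=\tp(jL)$. Thus $K$ and $L$ index columns of $A_{i,j}$, and $x^\sigma-x^{\sigma'}$ is a multiple of their determinant $x_{iK}x_{jL}-x_{jK}x_{iL}$.
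\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:main}
Two matched systems $\sigma$ and $\tau$ can be made equal by admissible exchanges.
\end{lemma}

\begin{proof}
Since $G$ is acyclic, we can order its edges so that the edges entering any vertex precede those leaving it. For $f\in E$ put
\[
\delta_f=\sum_r|n_f(\sigma_r)-n_f(\tau_r)|.
\]
A vertex $v$ lies on all paths of a trek if it is the top, and otherwise on $\sum_{f\text{ enters }v}n_f$ of them. Subtracting $\sum_{f\text{ leaves }v}n_f$ gives the number of paths that end at $v$. So if all $\delta_f$ vanish, then $\sigma_r$ and $\tau_r$ have the same endpoints for every $r$, and $\sigma=\tau$.

Otherwise, let $e=v\to w$ be the first edge with $\delta_e>0$. It suffices to find an admissible exchange, in $\sigma$ or in $\tau$, that lowers $\delta_e$ and does not affect the earlier edges. Repeating this step makes all $\delta_f$ vanish, one edge after another.

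Call a path \emph{free} if it ends at $v$ or leaves $v$ along an edge later than $e$. By the count above and the choice of $e$, the treks $\sigma_r$ and $\tau_r$ have equally many paths containing $v$, and equally many that leave $v$ along an edge earlier than $e$. Therefore, for every $r$,
\begin{equation}\label{eq:free}
n_e(\sigma_r)+\#\{\text{free paths of }\sigma_r\}
=n_e(\tau_r)+\#\{\text{free paths of }\tau_r\}.
\end{equation}
Both systems use $e$ equally often, so there are indices $p,q$ with
\[
n_e(\sigma_p)>n_e(\tau_p)\qquad\text{and}\qquad n_e(\sigma_q)<n_e(\tau_q).
\]
By \eqref{eq:free}, both $\sigma_q$ and $\tau_p$ have a free path. Two kinds of exchange at $v$ are thus available:
\begin{itemize}
\item[(A)] between a path of $\sigma_p$ that uses $e$ and a free path of $\sigma_q$;
\item[(B)] between a path of $\tau_q$ that uses $e$ and a free path of $\tau_p$.
\end{itemize}
Each lowers $\delta_e$ by $2$ and moves only $e$ and later edges.

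A trek whose top is not $v$ stays simple, because its paths keep their first edges. The trek that gains $e$ also stays simple when its top is $v$. Indeed, one of its paths now begins with $e$, but not all do, since it uses $e$ at most as often as its simple counterpart in the other system. So an exchange can fail to be admissible only if the trek that loses $e$ has top $v$ and ceases to be simple.

Try any exchange (A). If it fails, then $\sigma_p$ has top $v$, and after the exchange all of its paths begin with the same edge. The new path is free, so they all are. Before the exchange, then, $\sigma_p$ had one path using $e$, and its other paths were free. It follows that $n_e(\tau_p)=0$ and, by \eqref{eq:free}, that \emph{every path of $\tau_p$ is free}.

In this case we use (B) instead. Take a path $P$ of $\tau_q$ that uses $e$, and a second path $P'$ of $\tau_q$. Since $\tau_p$ is simple, it has a path $Q$ that does not share a first edge with $P'$. This path is free and starts at $v$, so we may exchange $P$ and $Q$. If $\tau_q$ has top $v$, it now contains both $P'$ and $Q$, and hence is simple. So this exchange is admissible.
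\end{proof}

For $d=3$, the following is \cite[Theorem~4.10]{adghr}.

\begin{theorem}\label{thm:main}
For every polytree $G$ and every $d\ge2$, the ideal $\mathcal I^{\le d}(G)$ is generated by the linear generators and the $2$-minors of the trek-matrices. That is, $\mathcal I^{\le d}(G)=J_G$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:param} and Lemma~\ref{lem:easy}, it remains to show that $\ker\phi_G\subseteq J_G$. The map $\phi_G$ sends each monomial to a monomial or to zero. Its kernel is therefore spanned by monomials divisible by a linear generator, which lie in $J_G$, and by binomials $x^\sigma-x^\tau$ with $\phi_G(x^\sigma)=\phi_G(x^\tau)$, where $\sigma$ and $\tau$ are systems.

Comparing the exponents of the $a_v^{(k)}$ and the $\lambda_e$ shows that $\sigma$ and $\tau$ are matched after their treks are reordered. Lemmas~\ref{lem:main} and~\ref{lem:minor} now give $x^\sigma-x^\tau\in J_G$.
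\end{proof}

\begin{example}
Let $G$ be the star with edges $1\to2$, $1\to3$, $1\to4$, $1\to5$, in this order. Naming treks by their variables, consider
\[
\sigma=(s_{23},t_{233},s_{45}),\qquad \tau=(s_{34},t_{223},s_{35}).
\]
The first disagreement is at $1\to2$, with $p=1$ and $q=2$. Both free paths of $\sigma_2$ end at $3$, so (A) would turn $\sigma_1$ into two copies of the path $1\to3$, which is not a simple trek. As the proof predicts, both paths of $\tau_1$ are free. Using the one that ends at $4$, exchange (B) turns $\tau$ into $(s_{23},t_{234},s_{35})$. At the next edge, an exchange (A) turns $\sigma$ into this same system. Altogether,
\[
s_{23}t_{233}s_{45}-s_{34}t_{223}s_{35}
=s_{23}\,(t_{233}s_{45}-t_{234}s_{35})+s_{35}\,(s_{23}t_{234}-s_{34}t_{223}),
\]
where the two binomials in parentheses are minors of $A_{3,4}$ and $A_{2,4}$.
\end{example}

\begin{remark}\label{rem:tables}
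At a fixed vertex $v$, a system defines a table that counts, for each trek, the paths that end at $v$ and those that leave along each edge. For a trek with top $v$ and $k$ paths, simplicity bounds the edge counts by $k-1$. Exchanges at $v$ act on this table as the basic $2\times2$ moves. Rapallo and Yoshida \cite[Theorem~3]{ry} showed that these moves connect all two-way tables with given margins and positive cell bounds; the case of $0/1$ tables is Ryser's interchange theorem \cite{ryser}. The choice between (A) and (B) is a direct argument for the special bounds that occur here.
\end{remark}

\section{Hidden Variables}\label{sec:latent}

Suppose that only the variables indexed by $O\subseteq V$ are observed. Generators for the relations among the observed moments are given in \cite[Section~6]{sullivant} and \cite[Proposition~5.4]{adghr}, under the assumption that no edge points from an observed vertex to a hidden one. The exchange argument does not need this assumption.

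\begin{corollary}\label{cor:latent}
For any $O\subseteq V$, the ideal $\mathcal I^{\le d}(G)\cap\CC[x_I: I\subseteq O]$ is generated by those linear generators and $2$-minors of trek-matrices in which all indices lie in $O$.
\end{corollary}

\begin{proof}
This ideal is the kernel of the restriction of $\phi_G$ to $\CC[x_I:I\subseteq O]$. As in the proof of Theorem~\ref{thm:main}, it is spanned by multiples of linear generators of this subring and by binomials $x^\sigma-x^\tau$, where $\sigma$ and $\tau$ are matched systems with endpoints in $O$. An exchange only permutes the endpoints of a system. Hence every system produced by Lemma~\ref{lem:main} has its endpoints in $O$, and all minors and multipliers supplied by Lemma~\ref{lem:minor} lie in the subring.
\end{proof}

\end{document}
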